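# From spatial sorting to accelerating fronts in a pressure-based model of cell invasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model of Lorenzi, Perthame and Ruan for a cell population structured by mobility, in the case where the proliferation rate does not depend on the phenotype. In this model: (i) cells move down the gradient of the total density; (ii) their mobility $\mu(y)\sim y^p$ is an unbounded function of the phenotype $y$; and (iii) phenotypic changes are described by diffusion. For initial data with nonincreasing total density, we prove that vanishing-viscosity limits are global weak solutions. We then show that every such solution forms an accelerating front, whose position is asymptotic to $2^{(p+1)/2}t^{1+p/2}/(p+2)$. For linear mobility this is $\frac23t^{3/2}$. We also identify the limiting distribution of phenotypes behind the front. These results give a rigorous, quantitative form to the front acceleration and spatial sorting that had been observed numerically in pressure-based models.

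## 1. Introduction

The movement of cells in growing tissues and tumours is often modelled by a velocity proportional to the gradient of the pressure [9]. When the mobility varies within the population, the most mobile cells tend to collect at the invading edge. For finitely many phenotypes, this has been analysed through segregated solutions and travelling waves [5, 11, 14]. A model with a continuum of phenotypes and heritable phenotypic changes was introduced by Lorenzi, Perthame and Ruan [18]; see also [17, 19]. Their simulations and formal Hamilton–Jacobi asymptotics indicate that the front accelerates when the mobility is unbounded. To our knowledge, acceleration has not been proved for any version of this model, and its rate has not been identified.

Much more is known when individuals move by linear diffusion, as in the cane toads equation [3, 6]. There, spreading on the scale $t^{3/2}$ was established in [4, 8], and the constant for nonlocal competition was determined, in a weak sense, in [10]. Local versions with general diffusivity or bistable growth are treated in [7, 15]. These works rely on linearisation at the zero state or on a comparison principle for the density, and neither is available for pressure-based movement. Even the existence of solutions is delicate. It is known for a continuum of phenotypes with equal mobilities [12] and, in one dimension, for two species with different mobilities [13]. The case of more than two species is left open in [13].

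In this paper we determine the acceleration law for the model of [18] with a phenotype-independent proliferation rate, which is the pressure-based counterpart of the cane toads equation. We prove that the cells at the front have phenotype $2t+o(t)$, although phenotypic diffusion alone would produce phenotypes of order $\sqrt t$. The front is located at
$$
X(t)=\int_0^t\sqrt{\mu(2s)/2}\;ds \tag{1.1}
$$
to leading order. The simulations in [18] also include a proliferation rate that decreases with the mobility. Our results do not cover that trade-off.

The proofs rest on a linear equation for the mass of each phenotype lying ahead of a given point, and this equation does have a comparison principle. To construct weak solutions, we combine it with a Cauchy transform in the mobility variable, whose discrete analogue is classical in multicomponent chromatography [20]. To prove sorting, we use a barrier that moves with the tip of the front. Sorting is then converted into a lower bound on the speed by a time-dependent form of the Benguria–Depassier inequality [2]. That variational method was recently applied to segregated waves in [14].

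Section 2 contains the model and the equations for the cumulative masses. Existence is proved in Section 3, and acceleration and sorting in Section 4. Section 5 lists some remaining questions.

## 2. Formulation of the model and derivation of the equations for the cumulative masses

### 2.1. Formulation of the model

Let $n(t,x,y)$ be the density of cells with phenotype $y>0$ at position $x>0$. We consider
$$
\partial_tn-\mu(y)\,\partial_x(n\,\partial_x\rho)=\partial_y^2n+(1-\rho)n,\qquad \rho=\int_0^\infty n\,dy,\qquad n(0)=n^0, \tag{2.1}
$$
with zero flux at $x=0$ and at $y=0$. The rates of proliferation and of phenotypic change have been set to one by scaling.

**Assumption 2.1.**

(i) The mobility $\mu\in C^\infty([0,\infty))$ satisfies $\mu_0:=\mu(0)>0$, $\mu'>0$ on $(0,\infty)$ and $|\mu''|\le C\mu$. For some $p>0$, $\mu'(y)/(py^{p-1})\to1$ as $y\to\infty$.

(ii) The datum $n^0\not\equiv0$ is nonnegative and bounded, and $\iint e^{\lambda(x+y)}n^0<\infty$ for all $\lambda>0$. The function $\int n^0dy$ is nonincreasing and at most $1$.

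For $0<\varepsilon<1$ and $L=1/\varepsilon$, we introduce the regularised problem
$$
\partial_tn-\mu(y)\,\partial_x(n\,\partial_x\rho)=\varepsilon\partial_x^2n+\partial_y^2n+(1-\rho)n,\qquad\rho=\int_0^Ln\,dy, \tag{2.2}
$$
for $(t,x,y)\in(0,L)^3$, with homogeneous Neumann conditions. Its initial datum is obtained from $n^0$ by applying the Neumann heat semigroup of $(0,L)^2$ for time $\varepsilon$. By Appendix A, this problem has a positive classical solution, which is smooth for $0<y<L$ and satisfies $\rho\le1$ and $\partial_x\rho\le0$.

From now on, $n$ and $\rho$ denote solutions of (2.2), extended by zero, and limits as $\varepsilon\to0$ carry a bar. Constants do not depend on $\varepsilon$. We write $o_\varepsilon(1)$ for a quantity that tends to zero with $\varepsilon$ when the time horizon and all other parameters are fixed.

### 2.2. Derivation of the equations for the cumulative masses

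Set
$$
w=-\partial_x\rho\ge0,\qquad a=\int_0^L\mu n\,dy\ge\mu_0\rho,
$$
$$
N(t,x,y)=\int_x^Ln\,dx',\qquad F(t,x,y)=\int_y^LN\,dy',\qquad M(t,x)=\int_x^L\rho\,dx'.
$$
Integration of (2.2) gives $\partial_t\rho=-\partial_x((a+\varepsilon)w)+\rho(1-\rho)$, and hence
$$
\partial_tM=(a+\varepsilon)w+\int_x^L\rho(1-\rho)\,dx'\ \ge\ \mu_0\rho w+(1-\rho)M. \tag{2.3}
$$
Define the linear operators
$$
\mathcal GU=(1-\rho)U+\int_x^LwU\,dx',\qquad 
\mathcal LU=\partial_tU+\mu(y)w\,\partial_xU-\varepsilon\partial_x^2U-\partial_y^2U-\mathcal GU .
$$
An integration by parts shows that $\int_x^L(1-\rho)n\,dx'=\mathcal GN$. Therefore
$$
\mathcal LN=0,\qquad \mathcal LM=(a-\mu(y)\rho)w,\qquad \mathcal LF=w\int_y^L(\mu(y')-\mu(y))\,n(y')\,dy'. \tag{2.4}
$$

*Comparison principle.* Consider a region $t_0\le t\le T$, $0\le x\le L$, $y_-(t)\le y\le y_+(t)$, and a function $U$ with $\partial_x^2U=0$ at $x=0$. Let $\delta\geq 0$. Suppose that $\mathcal LU\ge-\delta$, and that $U\ge-\delta$ at $t=t_0$, at $y=y_\pm(t)$ and at $x=L$. Then $U\ge-\delta e^{2t}$.

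Indeed, $\mathcal Le^{2t}\ge e^{2t}$, so $\tilde U=U+\delta'e^{2t}$ satisfies $\mathcal L\tilde U>0$ for $\delta'>\delta$. At a first zero of $\tilde U$ we would have $\mathcal L\tilde U\le0$, because $w\ge0$. This includes the case $x=0$, where $w=\partial_x^2\tilde U=0$.

We record two consequences. Differentiating $\mathcal LN=0$ in $y$ gives $\mathcal L(2t\partial_yN+yN)=2t\mu'wn\ge0$. The boundary values are nonnegative, so
$$
2t\,\partial_yN+yN\ge0. \tag{2.5}
$$
Next, $\omega_0=\operatorname{erfc}\big((y+1)/(2\sqrt t)\big)$ solves the heat equation, takes values in $[0,1]$ and vanishes at $t=0$. By (2.4),
$$
\mathcal L(F-\omega_0M)=w\int_0^L(\mu(y')-\mu(y))(\mathbf 1_{y'>y}-\omega_0)\,n(y')\,dy'\ge0 .
$$
Since $F=M$ at $y=0$ and $\omega_0M=o_\varepsilon(1)$ at $y=L$, we obtain
$$
F\ge\omega_0M-o_\varepsilon(1). \tag{2.6}
$$

### 2.3. A priori estimates

Testing (2.2) with $\cosh\lambda y$ gives the first of the bounds
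$$
\iint e^{\lambda y}n\le C_\lambda e^{(1+\lambda^2)t},\qquad \iint\mu\, e^yn\le C_ce^{ct}\quad(c>2). \tag{2.7}
$$
The second follows by taking $\lambda$ slightly larger than $1$. Testing the equation for $\rho$ with $1-\rho$ gives
$$
\int_0^t\!\!\int aw^2\,dx\,ds\le M(t,0). \tag{2.8}
$$

For $c>2$, let $X_c(t)=\frac c2\int_0^t\sqrt{\mu(cs)/2}\,ds$, and let $\tau$ be the inverse function of $X_c$. With $\phi=e^{\tau(x)-t}$, we claim that
$$
E(t):=\int\phi\rho\,dx\le C_c(1+t)^{2p+2}. \tag{2.9}
$$
We have
$$
E'=\int\phi\tau'(a+\varepsilon)w\,dx-\int\phi\rho^2dx.
$$
Since $\tau$ is concave and Lipschitz, the term containing $\varepsilon$ is at most $C\varepsilon(1+E)$. Write $a\le\nu\rho+a_f$, where $\nu=\mu(c\tau(x))$ and $a_f=\int_{y>c\tau(x)}\mu n\,dy$. A direct computation gives
$$
\partial_x(\phi\tau'\nu)=\phi\Big(\frac8{c^2}+\frac{4\mu'(c\tau)}{c\,\mu(c\tau)}\Big),
$$
which is at most $2\phi$ outside a fixed bounded interval. Integrating by parts, we find $\int\phi\tau'\nu\rho w\le C+\int\phi\rho^2$. Moreover,
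$$
\int\phi\tau'a_fw\le\frac12\int aw^2+C\int\phi^2a_f .
$$
If $\tau\ge t$ and $y>c\tau$, then $\phi^2\le e^{y-ct}$. If $\tau\le t$, then $\phi\le1$ and $x\le X_c(t)$. Hence (2.7) gives $\int\phi^2a_f\le C+\mu(ct)X_c(t)$. We integrate in time and use (2.8) together with $M(t,0)\le X_c(t)+E(t)$. Since $\varepsilon t\le1$, Gronwall's inequality yields (2.9).

## 3. An existence result for the phenotype-structured model

**Definition 3.1.** A weak solution of (2.1) is a nonnegative function $\bar n\in L^2_{\rm loc}([0,\infty)^3)$ that is narrowly continuous in time as a finite measure and has the following properties. Its total density satisfies $\bar\rho\le1$. On bounded time intervals, $\partial_x\bar\rho\in L^2$ and $\mu\bar n\,\partial_x\bar\rho\in L^1$. Finally,
$$
\iiint\Big[\bar n\big(\partial_t\varphi+\partial_y^2\varphi+(1-\bar\rho)\varphi\big)-\mu\bar n\,\partial_x\bar\rho\,\partial_x\varphi\Big]+\iint n^0\varphi(0)=0
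$$
for all $\varphi\in C_c^\infty([0,\infty)^3)$ with $\partial_y\varphi=0$ at $y=0$.

**Theorem 3.2.** *Under Assumption 2.1, every sequence of solutions of (2.2) with $\varepsilon\to0$ has a subsequence that converges narrowly, locally uniformly in time, to a global weak solution of (2.1).*

We call these limits *vanishing-viscosity solutions*.

*Proof.* The difficulty is to pass to the limit in the product $wn$, both factors of which converge only weakly. We proceed in five steps.

*Step 1: entropy estimate.* Set
$$
I(t,x)=\int\frac{|\partial_yn|^2}{\mu n}\,dy,\qquad\Gamma=\rho+\rho^{3/8}I^{5/8}.
$$
Since $\mu'/\mu$ is bounded, the Cauchy–Schwarz inequality gives $\sup_yn/\mu\le C(\rho+\sqrt{\rho I})$. On a compact interval $J'$ we also have $\|\partial_yn\|_{L^{4/3}}\le CI^{1/2}\|n\|_{L^2}^{1/2}$. Thus
$$
\sup_y\,(n/\mu)+\|n(t,x,\cdot)\|_{C^{1/4}(J')}\le C_{J'}\Gamma(t,x). \tag{3.1}
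$$
We use the classical entropy with weight $1/\mu$ (see, e.g., [13]). Testing (2.2) with $\mu^{-1}\log n$ gives
$$
\frac d{dt}\iint\frac{n(\log n-1)}\mu+\int w^2dx+\frac12\int I\,dx\le C\iint\frac n\mu(1+\log^2n).
$$
Now $n\log^2n\le Cn^{3/2}+(x+y)^2n+Ce^{-(x+y)/2}$, and $\int\mu^{-1}n^{3/2}dy\le C\rho(1+I^{1/4})$. The term containing $I^{1/4}$ can be absorbed on the left. The moment bounds (2.7) and (2.9) control the other terms and bound the entropy from below. Hence
$$
\int_0^T\!\!\int(w^2+I)\,dx\,dt\le C_T .
$$
In particular, $\Gamma$ is bounded in $L^1\cap L^{8/5}$, $n$ in $L^2_{\rm loc}$, and $wn=(w\sqrt n)\sqrt n$ in $L^{4/3}_{\rm loc}$.

*Step 2: compactness.* By (2.7)–(2.9), the measures $n(t)$ are tight and equicontinuous in time. Along a subsequence, $n(t)\to\bar n(t)$ narrowly and $M\to\bar M$ locally uniformly. Since $M$ is convex in $x$,
$$
\rho(t',x')\to\bar\rho(t,x)\quad\text{as }(\varepsilon,t',x')\to(0,t,x), \tag{3.2}
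$$
whenever $\bar\rho(t,\cdot)$ is continuous at $x>0$.

On bounded time intervals, we may further assume that $w\rightharpoonup\bar w=-\partial_x\bar\rho$ in $L^2$ and $\Gamma\rightharpoonup\bar\Gamma$ in $L^{8/5}$, and that $n\rightharpoonup\bar n$ and $\mu wn\rightharpoonup\mu j$ in $L^1$. Tightness of $\mu wn$ follows from (2.8) and the Cauchy–Schwarz inequality. By (3.2) and lower semicontinuity, for almost every $(t,x)$,
$$
\int j\,dy=\bar\rho\bar w,\qquad\int\frac{\mu j^2}{\bar n}\,dy<\infty. \tag{3.3}
$$
Lower semicontinuity also shows that $\bar n$ satisfies (3.1) with an integrable right-hand side. It remains to prove that $j=\bar w\bar n$.

*Step 3: an equation for the Cauchy transform.* Fix a compact interval $J\subset(0,\infty)$. For $\xi\in J$, define
$$
\mathcal C[u](\xi)=\lim_{\theta\downarrow0}\int\frac{\mu'(\xi)\,u(y)}{\mu(y)-\mu(\xi)-i\theta}\,dy=\mathrm{p.v.}\!\int k(y,\xi)u(y)\,dy+i\pi u(\xi),
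$$
where $k=\mu'(\xi)/(\mu(y)-\mu(\xi))$. The function $k-1/(y-\xi)$ is smooth. By Assumption 2.1(i), $(\partial_y^2-\partial_\xi^2)k$ is bounded, and $|\partial_yk|\le C/\mu(y)$ at $y=0$ and $y=L$. Two integrations by parts and (3.1) therefore give
$$
|\mathcal C[n]|+\big|\mathcal C[\partial_y^2n]-\partial_\xi^2\mathcal C[n]\big|\le C\Gamma\quad\text{on }J.
$$
We also have the algebraic identity
$$
\mathcal C[\mu n]=\mu(\xi)\,\mathcal C[n]+\mu'(\xi)\rho. \tag{3.4}
$$
Consequently, $\mathcal V=\mathcal C[N]$ satisfies
$$
\partial_t\mathcal V-\partial_\xi^2\mathcal V-g=\mathcal C[\mu wn-\varepsilon\partial_xn]=-\mu(\xi)w\,\partial_x\mathcal V+\varepsilon\partial_x^2\mathcal V+\mu'(\xi)\rho w, \tag{3.5}
$$
where $g$ collects the growth term and the commutator, and $|\partial_x\mathcal V|+|\partial_xg|\le C\Gamma$.

*Step 4: a pointwise relation between the transforms of $\mu j$ and $\mu\bar n$.* Almost every $(t_0,x_0)$ with $\rho_0:=\bar\rho(t_0,x_0)>0$ has the following properties:

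- (3.2) and (3.3) hold there, and $\int\mu\bar n\,dy<\infty$;
- it is a Lebesgue point of $\bar\Gamma$ and of the $L^1_y$-valued function $\mu j$;
- $\int I(t_0,x)\,dx$ is bounded along a further subsequence, by Fatou's lemma;
- $x_0$ is a Lebesgue point of $x\mapsto\mathcal C[\bar n](t_0,x,\cdot)\in C(J)$.

Fix such a point and such a subsequence. By (3.1) and interpolation, $\mathcal V(t_0)$ is bounded and converges locally uniformly to $\int_x^\infty\mathcal C[\bar n](t_0)\,dx'$. In this step, the limit $\varepsilon\to0$ is always taken before the limit $r\to0$.

Let $t_1=t_0+r$, $x\in(x_0,x_0+r)$ and $\xi\in J$. With independent Brownian motions $W^1$ and $W^2$, define the backward characteristics
$$
\mathsf Y_s=\xi+\sqrt2\,W^1_s,\qquad d\mathsf X_s=-dD_s+\sqrt{2\varepsilon}\,dW^2_s,\qquad dD_s=\mu(\mathsf Y_s)\,w(t_1-s,\mathsf X_s)\,ds,
$$
with $\mathsf X_0=x$ and $D_0=0$. We run them until the time $\sigma$, the minimum of $r$ and the exit time of $\mathsf Y$ from $J$. The process $\mathsf X$ is absorbed at $0$ and $L$, where $w=\partial_x^2\mathcal V=0$. The martingale part of $\mathsf X$ tends to zero with $\varepsilon$. Since $\mathsf X\ge0$, the variable $D_\sigma\ge0$ has a bounded second moment.

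We first show that $D_\sigma\le C_0r$ with probability $1-o_\varepsilon(1)$, uniformly in $(x,\xi)$, for some $C_0$ and all small $r$. Put $\kappa_0=\mu_0/\max_J\mu$. The function $M$ is convex in $x$ and nondecreasing in $t$. Itô's formula and (2.3) thus give, up to martingale terms that vanish with $\varepsilon$,
$$
M(t_0,x)+\rho(t_0,x)D_s\le M(t_1-s,\mathsf X_s)\le M(t_1,x)+(1-\kappa_0)\int_0^s\rho\,dD .
$$
The Lebesgue property of $\mu j$ and the bound $|\partial_x\bar M|\le1$ imply $\bar M(t_1,x)-\bar M(t_0,x)\le C_1r$. As long as $D_s\le C_0r$, the density along the path is close to $\rho_0$ by (3.2). Hence $\kappa_0\rho_0D_s/2\le C_1r$, up to terms that vanish with $\varepsilon$. The claim follows with $C_0=4C_1/(\kappa_0\rho_0)$.

Next we apply Itô's formula to $\mathcal V(t_1-s,\mathsf X_s,\mathsf Y_s)-\mathcal V(t_1-s,x,\mathsf Y_s)$. The two equalities in (3.5) give
$$
\begin{aligned}
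\mathbb E\int_0^\sigma\mathcal C[\mu wn-\varepsilon\partial_xn](t_1-s,x,\mathsf Y_s)\,ds
={}&\mathbb E\big[\mathcal V(t_1-\sigma,\mathsf X_\sigma,\mathsf Y_\sigma)-\mathcal V(t_1-\sigma,x,\mathsf Y_\sigma)\big]\\
&+\mathbb E\int_0^\sigma\frac{\mu'}{\mu}(\mathsf Y_s)\,\rho\,dD_s\\
&+\mathbb E\int_0^\sigma\big[g(t_1-s,\mathsf X_s,\mathsf Y_s)-g(t_1-s,x,\mathsf Y_s)\big]ds .
\end{aligned} \tag{3.6}
$$
We integrate (3.6) against $r^{-1}\chi((x-x_0)/r)\,\varphi(\xi)$. Here $\chi\in C_c^\infty(0,1)$ is a probability density, and $\varphi$ is smooth with support in the interior of $J$.

On the left-hand side, the flux is tested against $\mathcal C^*\varphi_s$, where $\mathcal C^*$ is the transpose of $\mathcal C$ and $\varphi_s$ is the Dirichlet heat flow of $\varphi$ on $J$. Extended by zero, $\varphi_s$ tends to $\varphi$ in $C^{1/2}$ as $s\to0$. Thus $\mathcal C^*\varphi_s\to\mathcal C^*\varphi$ uniformly, and the left-hand side equals
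$$
r\int\mu j(t_0,x_0,y)\,\mathcal C^*\varphi(y)\,dy+o(r).
$$

The three terms on the right-hand side are treated as follows.

- For $\xi\in\operatorname{supp}\varphi$, the density of the exit time is at most $Cr^2$ on $(0,r)$. The event $\{\sigma<r\}$ therefore contributes at most $Cr^2\iint\Gamma$ to the first term. On $\{\sigma=r\}$, we use the convergence of $\mathcal V(t_0)$ and the Lebesgue property of $\mathcal C[\bar n]$. The first term is thus $\mathcal C[\bar n](t_0,x_0,\xi)\,\mathbb ED_\sigma+o(r)$.
- By (3.2), the second term is $(\mu'/\mu)(\xi)\,\rho_0\,\mathbb ED_\sigma+o(r)$.
- In the limit $\varepsilon\to0$, the third term is bounded by the integral of $C\bar\Gamma$ over a square of side $O(r)$ about $(t_0,x_0)$. It is therefore $O(r^2)$.

The $x$-averages of $\mathbb ED_\sigma/(r\mu(\xi))$ are real, bounded and independent of $\varphi$. Let $v\in L^\infty(J)$ be a weak-$*$ limit of them. Dividing by $r$ and using (3.4), we obtain
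$$
\mathcal C[\mu j]=v\,\mathcal C[\mu\bar n]\quad\text{at }(t_0,x_0), \tag{3.7}
$$
in the sense of distributions on the interior of $J$.

*Step 5: identification of the flux.* Fix a point at which (3.7) holds for a sequence of intervals exhausting $(0,\infty)$. Set
$$
A(\zeta)=\int\frac{\mu j}{\mu-\zeta}\,dy,\qquad G(\zeta)=\int\frac{\mu\bar n}{\mu-\zeta}\,dy .
$$
In the upper half-plane, $|A|\le C/\operatorname{Im}\zeta$ and $\operatorname{Im}G\ge\operatorname{Im}\zeta/(C(1+|\zeta|^2))$. The function $G$ is continuous up to $(\mu_0,\infty)$. By (3.7), the boundary value of $A$ on this half-line is a real, locally bounded multiple of $G$. In particular, the Poisson representation shows that $A$ is bounded near every compact subinterval.

Take an upper half-disc with diameter $[\zeta_1,\zeta_2]\subset(\mu_0,\infty)$. For $\theta>0$, the function $(\zeta-\zeta_1)(\zeta-\zeta_2)A/(G+i\theta)$ is bounded and holomorphic there, and its boundary values are bounded uniformly in $\theta$. By the maximum principle, $A/G$ is locally bounded up to $(\mu_0,\infty)$. Its boundary values are real almost everywhere, since $G\ne0$ almost everywhere. By Schwarz reflection, and because $G>0$ on $(-\infty,\mu_0)$, the function $A/G$ is holomorphic in $\mathbb C\setminus\{\mu_0\}$.

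We have $|A/G|\le C(1+|\zeta|^2)/|\operatorname{Im}\zeta|^2$. Cauchy's estimates for $((\zeta-\mu_0)^2-R^2)^2A/G$ on the circles $|\zeta-\mu_0|=R$ show that the Laurent series of $A/G$ is finite. For real $\zeta<\mu_0$, the Cauchy–Schwarz inequality and (3.3) give
$$
\Big(\frac AG\Big)^2\le\frac C{(\mu_0-\zeta)G}\le C\,\frac{1+|\zeta|}{\mu_0-\zeta}.
$$
This excludes a pole at $\mu_0$ or at infinity, so $A/G$ is constant. By Stieltjes inversion, $j$ is a constant multiple of $\bar n$, and (3.3) identifies the constant as $\bar w$. Where $\bar\rho=0$, both $j$ and $\bar n$ vanish. Hence $j=\bar w\bar n$ almost everywhere, and we can pass to the limit in (2.2). ∎

## 4. Accelerating fronts and spatial sorting

For a constant mobility $\mu$, the total density solves the porous Fisher equation, whose sharp travelling wave has speed $\sqrt{\mu/2}$ [1]. The function $X$ in (1.1) is obtained by evaluating this speed at the phenotype $2t$. Under Assumption 2.1,
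$$
X(t)\sim\frac{2^{(p+1)/2}}{p+2}\,t^{1+p/2}.
$$

**Theorem 4.1.** *Under Assumption 2.1, every vanishing-viscosity solution of (2.1) has the following properties as $t\to\infty$.*

*(i) For every $\delta\in(0,1)$,*
$$
\inf_{0<x\le(1-\delta)X(t)}\bar\rho(t,x)\to1,\qquad\int_{(1+\delta)X(t)}^\infty\bar\rho(t,x)\,dx\to0 .
$$

*(ii) For every bounded continuous function $\varphi$,*
$$
\frac1{X(t)}\iint\varphi\Big(\frac x{X(t)},\frac yt\Big)\,\bar n(t,dx\,dy)\to\int_0^1\varphi\big(\sigma,\,2\sigma^{2/(p+2)}\big)\,d\sigma .
$$

Since $\bar\rho$ is nonincreasing in $x$, part (i) places every level of the front at $(1+o(1))X(t)$.

*Proof.* We proceed in seven steps. We work with (2.2) on $[0,T]$, where $T$ is large in terms of all other parameters and $\varepsilon$ is small in terms of $T$. Constants $C$ do not depend on $T$. We put $\Lambda=T^{p+3}$.

*Step 1: upper bound.* By (2.9), $M(t,X_c(t+\sqrt t))\le C(1+t)^{2p+2}e^{-\sqrt t}$ for every $c>2$. Since $X_c(t+\sqrt t)/X(t)\to(c/2)^{1+p/2}$, this proves the second limit in (i). It also gives
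$$
M(T,0)\le(1+o(1))X(T)\le\Lambda. \tag{4.1}
$$
In particular, $\rho(t,L)\le\Lambda/L=o_\varepsilon(1)$ on $[0,T]$.

*Step 2: a lower bound in terms of the mobility in the front.* For $h\in(0,1)$, let $\Psi_h(\rho)=\frac13\big(h^3-(h-\rho)_+^3\big)$. Then
$$
\frac d{dt}\int\Psi_h(\rho)\,dx\ge\int_{\rho<h}\big[2(h-\rho)aw^2+\rho(h-\rho)^3\big]dx\ge0 .
$$
Given $\mu_1>0$, set $\theta=\max\{1,\mu_1\rho/a\}$ and
$$
\mathcal D=\int_{\rho<h}\frac{\rho(h-\rho)}\theta\Big(\sqrt{2\mu_1}\,w-(h-\rho)\theta\Big)^2dx .
$$
We expand the square and use $a\ge\mu_1\rho/\theta$ and $\int_0^hu(h-u)^2du=h^4/12$. Whenever $\rho(t,0)\ge h$, this gives
$$
\frac d{dt}\int\Psi_h(\rho)\,dx\ge\frac{h^4}3\sqrt{\frac{\mu_1}2}+\mathcal D-\int_{\rho<h}\rho(\theta-1)\,dx-o_\varepsilon(1). \tag{4.2}
$$
Since $\rho^2/a\le\int n/\mu\,dy$, the error term is controlled by the slow cells:
$$
\rho(\theta-1)\le\frac{\mu_1}{\mu_0}\int_{\mu(y)<\mu_1}n\,dy. \tag{4.3}
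$$

As a first application, take $\mu_1=\mu_0$ and $h=1/2$, so that $\theta=1$. By (2.3) and (4.1), the times at which $\rho(t,0)<1/2$ have measure $O(\log T)$. Since $\Psi_h(\rho)\le\rho$, there is $c_0>0$ such that
$$
M(t,0)\ge2c_0t\qquad\text{for }\sqrt T\le t\le T. \tag{4.4}
$$

*Step 3: shape and motion of the tip.* For $0<m\le M(t,0)$, define $x_m(t)$ by $M(t,x_m(t))=m$, and put $x_m(t)=0$ for larger $m$. Let $\varrho_m(t)=\rho(t,x_m(t))$. Set
$$
m_-=e^{-T^{1/4}},\qquad m_0=\Lambda^{-4},\qquad S=12\log\Lambda+3 .
$$
We claim that, for $m_-\le m'\le m\le m_0$ and $\sqrt T\le t\le T$,
$$
\int_0^T\varrho_m\,ds\le\Lambda m^{1/4}, \tag{4.5}
$$
$$
x_{m'}(t)-x_m(t)\le5\Lambda m^{1/3},\qquad\frac m{\varrho_m(t)}\le2\Lambda m^{1/3}, \tag{4.6}
$$
$$
x_m(t+S)\ge x_m(t)+m_0\qquad\text{if }m\le\Lambda^{-16}\text{ and }t+S\le T. \tag{4.7}
$$

First,
$$
\varrho_m^2-\rho(t,L)^2=2\int_{x_m}^L\rho w\,dx\le C\sqrt m\,\Big(\int aw^2dx\Big)^{1/2}.
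$$
Hölder's inequality, (2.8) and (4.1) give (4.5). In particular, $\int_0^T\varrho_{m_0}\le1$, so (2.3) implies
$$
M(s,x)\le e^{1-(t-s)}M(t,x)\qquad\text{if }s\le t\text{ and }M(t,x)\le m_0. \tag{4.8}
$$

To prove (4.6), put $x=x_m(t)$ and $d=\Lambda m^{1/3}$. By (4.4), $x\ge c_0t$, so Assumption 2.1(ii) gives $e^tM(0,x)\le Ce^{-\sqrt T}$. Let $\phi$ increase from $0$ to $1$ on $[x+d/2,x+d]$, with $\phi'\le4/d$, and be constant on either side. Write $a\le\mu(10T)\rho+a_f$, where now $a_f=\int_{y>10T}\mu n\,dy$. Since $\rho(s,x+d/2)\le2M(s,x)/d$,
$$
\frac d{ds}\int\phi\rho\le\int\phi\rho+\frac{8\mu(10T)}{d^3}M(s,x)^2+\frac4d\int(a_f+\varepsilon)w .
$$
By (2.7), $\int a_f\,dx\le Ce^{-7T}$, and then (2.8) gives $\int_0^T\!\int a_fw\le e^{-3T}$. Using (4.8), we obtain
$$
M(t,x+d)\le Ce^{-\sqrt T}+\frac{8e^2\mu(10T)}{\Lambda^3}\,m\le\frac m2 .
$$
It follows that $\varrho_md\ge m/2$. Iterating the same bound and using $\sum_{i\ge0}2^{-i/3}<5$ completes the proof of (4.6).

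To prove (4.7), put $x=x_{\Lambda^{-16}}(t)$. By (4.6), $x_m(t)\le x+m_0$. By (4.8) and the choice of $S$, we have $M(t+S-1,x)\ge m_0$. Suppose that $M(t+S,x+2m_0)\le m$. Then, throughout $[t+S-1,t+S]$,
$$
\rho(\cdot,x)\ge\tfrac13,\qquad\rho(\cdot,x+3m_0)\le\tfrac16,\qquad M(\cdot,x)\le3m_0 .
$$
By (2.3), the integral $\int_x^{x+3m_0}M$ increases by at least $\mu_0/24$ during this interval. This is impossible, because it never exceeds $9m_0^2$. Hence (4.7) holds.

*Step 4: sorting at the tip.* Fix $c\in(0,2)$ and an integer $K\ge1$. Set
$$
\eta=\Lambda^{-K-9},\qquad m_1=\eta^9\Lambda^{-27},\qquad q=e^{-S-3}m_1,\qquad\ell=m_0/S\ge\Lambda^{-5}.
$$
We claim that every interval of length $S$ in $[T^{2/3},T]$ contains a time $s$ such that
$$
\int_{x_q(s)}^L\int_0^{cs}n(s,x,y)\,dy\,dx\le C\eta q. \tag{4.9}
$$

Choose $W$ such that $b:=1-c^2/4-\pi^2/W^2>0$. We apply the comparison principle in the region
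$$
t_0:=\sqrt T\le t\le T,\qquad ct\le y\le ct+W .
$$
For phenotypes within distance $1$ of this region, $y\le2t$, $\mu\le\Lambda$ and $\mu'\ge1/\Lambda$.

The source $\mathcal LF$ in (2.4) degenerates when the local population is concentrated near the phenotype $y$. We compensate for this with
$$
V(t,x,y)=\int_{-1}^1\frac{e^uN(t,x,y+u)-N(t,x,y)}u\,du .
$$
By (2.5), $e^yN$ is nondecreasing for $y\le2t$, so $V\ge0$ in the region. Moreover,
$$
\mathcal LV=w\int_{-1}^1e^u\,\frac{\mu(y+u)-\mu(y)}u\,n(y+u)\,du\ \ge\ \frac w{e\Lambda}\int_{|y'-y|<1}n(y')\,dy'. \tag{4.10}
$$

We now construct a lower barrier for $F+\eta^3V$. Let
$$
z_0(t)=\max_{t_0\le s\le t}\big[x_{\eta q}(s)+\ell(t-s)\big].
$$
By (4.7), the maximum is attained at some $s\ge t-S$, and $z_0(s)=x_{\eta q}(s)$ at that time. Thus $x_{\eta q}\le z_0\le x_{\eta q}+\ell S$, and every interval of length $S$ contains a time at which $z_0=x_{\eta q}$. Since $z_0-\ell t$ is continuous and nondecreasing, there is a smooth function $z$ with
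$$
z_0\le z\le z_0+\eta\ell,\qquad z'\ge\ell .
$$
By (4.5) and (4.6),
$$
\int_0^T\varrho_{m_1}\le\eta,\qquad x_{\eta q}-x_{m_1}\le\eta\ell,\qquad\frac{\mu(y)M}\ell\le\frac{2\eta^3}{\Lambda^2}\,\rho\quad\text{on }[x_{m_1},x_{\eta q}]. \tag{4.11}
$$

Take a smooth function $f$ with $0\le f'\le1-\eta$ that vanishes on $[0,2\eta q]$, is constant on $[2q,\infty)$, and satisfies $f(u)\ge u-4\eta q$ for $u\le q$. Define
$$
H(t,x)=\begin{cases}f(2q),&x\le x_{m_1}(t),\\ f\big(Me^{(x-z(t))/\ell}\big),&x_{m_1}(t)\le x\le x_{\eta q}(t),\\0,&x\ge x_{\eta q}(t).\end{cases}
$$
The argument of $f$ is at least $m_1e^{-S-2}>2q$ at the first junction and at most $\eta q$ at the second. Hence $H$ is constant near both junctions. Also $H\le M$.

Let $\omega(u)$ be the multiple of $e^{-cu/2}\sin(\pi u/W)$ with maximum $1$ on $[0,W]$. It satisfies $-\omega''-c\omega'=(1-b)\omega$. The barrier is
$$
\Phi=\kappa(t)\,\omega(y-ct)\,H(t,x),\qquad\kappa(t)=\frac{\exp\big(-\int_{t_0}^t\varrho_{m_1}\big)}{1+e^{t_0-b(t-t_0)}} .
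$$
We have $\kappa'/\kappa\le b-\varrho_{m_1}$. We also have $\mathcal G\Phi\ge(1-\varrho_{m_1})\Phi$. For $x\ge x_{m_1}$ this holds because $\rho\le\varrho_{m_1}$. For $x<x_{m_1}$ it holds because $\int_x^{x_{m_1}}w\Phi\,dx'=(\rho-\varrho_{m_1})\Phi$.

Put $B=\kappa\omega f'e^{(x-z)/\ell}$ on $[x_{m_1},x_{\eta q}]$ and $B=0$ elsewhere, so that $0\le B\le1-\eta$. The preceding inequalities, (2.3) and $z'\ge\ell$ give
$$
\begin{aligned}
\mathcal L\Phi&\le B\Big[(a-\mu(y)\rho)w+\int_x^L\rho(1-\rho)\,dx'+\frac M\ell\big(\mu(y)w-z'\big)\Big]+o_\varepsilon(1)\\
&\le Bw\Big[a-\mu(y)\rho+\frac{\mu(y)M}\ell\Big]+o_\varepsilon(1).
\end{aligned}
$$
Here the viscous term containing $\partial_x^2M$ cancels the term $\varepsilon w$ in (2.3). The remaining viscous terms are at most $C_T\varepsilon$. Combining this with (2.4), (4.10) and (4.11), we find
$$
\begin{aligned}
\mathcal L(F+\eta^3V-\Phi)\ge w\int\Big[&(\mu(y')-\mu(y))(\mathbf 1_{y'>y}-B)\\
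&+\frac{\eta^3}{e\Lambda}\mathbf 1_{|y'-y|<1}-\frac{2\eta^3B}{\Lambda^2}\Big]n(y')\,dy'-o_\varepsilon(1).
\end{aligned}
$$
The first term in the bracket is always nonnegative. It is at least $\eta/\Lambda$ for $y'\ge y+1$, and at least $B/\Lambda$ for $y'\le y-1$. The whole bracket is therefore nonnegative.

The barrier vanishes at $y=ct$, at $y=ct+W$ and at $x=L$. At $t=t_0$, estimate (2.6) and $c^2/4<1$ give $F\ge e^{-t_0}M-o_\varepsilon(1)\ge\Phi-o_\varepsilon(1)$. The comparison principle yields
$$
F+\eta^3V\ge\Phi-o_\varepsilon(1). \tag{4.12}
$$

Take $s\ge T^{2/3}$ with $z_0(s)=x_{\eta q}(s)$, and put $x=x_q(s)$. Then $\kappa(s)\ge1-2\eta$ and $z(s)-x\le2\eta\ell$, so $\kappa H\ge(1-C\eta)q$. Let $\varphi(y)$ be a smooth probability density supported within distance $\eta$ of the maximum point of $\omega(y-cs)$, with $\|\varphi\|_{C^1}\le C\eta^{-2}$. Then
$$
\int V\varphi\,dy=\int N(y)\int_{-1}^1\frac{e^u\varphi(y-u)-\varphi(y)}u\,du\,dy\le C\eta^{-2}q .
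$$
Since $F$ is nonincreasing in $y$, averaging (4.12) against $\varphi$ gives $F(s,x,cs)\ge(1-C\eta)q$. This is (4.9).

*Step 5: from the tip to the whole front.* For $h\in(0,1)$, let $\mathcal T$ be the set of times $t\in[T^{2/3},T]$ at which
$$
\rho(t,0)\ge h\qquad\text{and}\qquad\int_{\rho<h}\int_0^{ct-2\sqrt T}n\,dy\,dx\le2\Lambda^{-2}. \tag{4.13}
$$
We claim that $|\mathcal T|=T-o(T)$.

Starting from a time $s$ that satisfies (4.9), solve
$$
m'(t)=\big(1-\varrho_{m(t)}(t)\big)m(t),\qquad m(s)=q .
$$
By (2.3) at $x=0$, we have $m(t)\le M(t,0)\le\Lambda$. Choose a smooth nonincreasing function $\psi(y)$ that equals $1$ for $y\le cs-\sqrt T$ and $\eta$ for $y\ge cs$. Interpolating $\log\psi$ smoothly between these values, we can ensure that $|\psi''|\le CT^{-1}(\log T)^2\psi$.

Write $n_\psi=\int\psi n\,dy$ and $\chi(u)=(1-u)_+^2$, and set $Z(t)=\int\chi(M/m)\,n_\psi\,dx$. By (4.9), $Z(s)\le C\eta q$. Differentiation gives
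$$
\begin{aligned}
Z'={}&\int\frac{\chi'}m\Big[w\,(a\,n_\psi-\rho\,n_{\mu\psi})+\Big(\varepsilon w+\int_x^L\rho(1-\rho)\,dx'-(1-\varrho_m)M\Big)n_\psi\Big]dx\\
&+\int\chi\,\big[n_{\psi''}+(1-\rho)n_\psi+\varepsilon\partial_x^2n_\psi\big]dx .
\end{aligned}
$$
Since $\mu$ increases and $\psi$ decreases, Chebyshev's integral inequality gives $a\,n_\psi\ge\rho\,n_{\mu\psi}$. Also $\rho\le\varrho_m$ on $\{M\le m\}$. As $\chi'\le0$, the first integral is nonpositive. Two integrations by parts bound the last viscous term by $C\varepsilon/q$. Hence
$$
Z(t)\le C\eta q\,e^{t-s}\qquad\text{for }0\le t-s=O(\log T).
$$

Put $s'=s+\log(m_0/q)$. We have $m\le m_0$ on $[s,s']$, so (4.5) gives $m(s')\ge m_0/e$. On $[s',s'+K\log\Lambda]\cap[0,T]$ we have $Z\le C\eta\Lambda^K$. Because $m\le\Lambda$, the inequality $\varrho_m<h$ holds there on a set of measure at most $6\log\Lambda/(1-h)$.

At all other times in this interval, $\rho(t,0)\ge h$ and $\{\rho<h\}\subset\{M<m\}$. Splitting the latter set at $M=(1-\Lambda^{-3})m$, we bound the integral in (4.13) by
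$$
\Lambda^{-3}m+\Lambda^6Z\le2\Lambda^{-2}.
$$

By Step 4, the time $s'$ can be placed in any prescribed interval of length $S$ in $[2T^{2/3},T]$. Consequently,
$$
\limsup_{T\to\infty}\frac{T-|\mathcal T|}T\le\frac1K\Big(13+\frac6{1-h}\Big).
$$
The set $\mathcal T$ does not depend on $K$, which proves the claim.

*Step 6: proof of (i).* We use (4.2) on $\mathcal T$ with $\mu_1(t)=\mu(ct-2\sqrt T)$. By (4.3) and (4.13), $\int_{\rho<h}\rho(\theta-1)\le1$ at these times. By Step 5,
$$
\int_{\mathcal T}\sqrt{\mu_1/2}\,dt=\big((c/2)^{p/2}+o(1)\big)X(T).
$$
Since $\int\Psi_h(\rho)$ is nondecreasing and $T=o(X(T))$,
$$
\int\Psi_h(\rho(T))\,dx\ge\Big(\frac{h^4}3(c/2)^{p/2}-o(1)\Big)X(T)+\int_{\mathcal T}\mathcal D\,dt .
$$
Let $\rho_\delta=\rho(T,(1-\delta)X(T))$. By Step 1 and monotonicity in $x$, the left-hand side is at most
$$
\tfrac13\big(h^3-\delta(h-\rho_\delta)_+^3+o(1)\big)X(T).
$$
With $\gamma=1-h(c/2)^{p/2}$, we conclude that
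$$
\frac\delta3(h-\rho_\delta)_+^3+\frac1{X(T)}\int_{\mathcal T}\mathcal D\,dt\le\gamma+o(1). \tag{4.14}
$$
Letting $\varepsilon\to0$, then $T\to\infty$, and finally $h\to1$ and $c\to2$ proves (i).

*Step 7: proof of (ii).* We first show that nearly all births involve fast cells. For $h'<h$, let $\Pi(t)=\int_{\rho<h'}\rho(1-\rho)\,dx$. For $t\in\mathcal T$, the definition of $\mathcal D$ and the Cauchy–Schwarz inequality give
$$
h'^2\sqrt{\frac{\mu_1}2}-o_\varepsilon(1)=\int_{\rho<h'}\sqrt{2\mu_1}\,\rho w\,dx\le\Pi+1+\frac{\sqrt{\mathcal D\,(\Pi+1)}}{h-h'} .
$$
Since $\int_0^T\Pi\le M(T,0)$, estimates (4.1) and (4.14) imply
$$
\frac1{X(T)}\int_{\mathcal T}\Pi\,dt\ge h'^2(c/2)^{p/2}-\frac{\sqrt\gamma}{h-h'}-o(1). \tag{4.15}
$$
By (4.13), all but $o(1)$ of these births have $y\ge ct-2\sqrt T$. The resulting lower bound on the births in this range passes to the limit $\varepsilon\to0$.

Let $\nu_T$ be the image of the measure $X(T)^{-1}(1-\bar\rho)\bar n\,dt\,dx\,dy$ on $\{t\le T\}$ under the map
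$$
(t,x,y)\mapsto(s,\sigma,u)=\big(t/T,\ x/X(T),\ y/T\big).
$$
By (i), its mass on $\{s\le s_1\}$ tends to $s_1^{1+p/2}$. By (2.7), the births with $y\ge c't$ have bounded total mass for each $c'>2$. By Step 1, those with $x\ge(1+\delta)X(t)$ have mass $o(T)$. Hence the family $\nu_T$ is tight. Any limit $\nu_\infty$ is a probability measure under which $s^{1+p/2}$ is uniform on $[0,1]$, and
$$
u\le2s,\qquad\sigma\le s^{1+p/2}\qquad\text{almost surely}.
$$
Letting $h\to1$ and $c\to2$ in (4.15), and then $h'\to1$, shows that $u=2s$ almost surely.

Finally, we test (2.1) on $[0,T]$ with $X(T)^{-1}\varphi(x/X(T),y/T)$, where $\varphi$ is smooth, has compact support and satisfies $\partial_u\varphi=0$ at $u=0$. The phenotypic diffusion term is $O(T^{-1})$. By (2.7), (2.8) and (4.1), the transport term is at most
$$
CX(T)^{-2}\big(T\mu(3T)X(T)\big)^{1/2}X(T)^{1/2}=O(T^{-1/2}).
$$
The rescaled measure $\bar n(T)$ therefore converges, along the same sequence, to the $(\sigma,u)$-marginal of $\nu_\infty$. By (i), $\sigma$ is uniform on $[0,1]$. Since $\sigma\le s^{1+p/2}$ and both variables have the same law, they coincide. Thus $u=2\sigma^{2/(p+2)}$ almost surely, which proves (ii). ∎

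## 5. Discussion

We have constructed global weak solutions of a pressure-based model with a continuum of mobilities. For these solutions we determined, to leading order, both the position of the front and the phenotype left behind at each point. For the dimensional equation
$$
\partial_tn-\alpha\mu(y)\,\partial_x(n\,\partial_x\rho)=\beta\,\partial_y^2n+(r-\rho)n,
$$
scaling gives the front phenotype $2\sqrt{\beta r}\,t$ and the front position
$$
r\int_0^t\sqrt{\alpha\,\mu\big(2\sqrt{\beta r}\,s\big)/2}\;ds.
$$
The phenotype at the front thus increases at the largest rate that growth and phenotypic diffusion allow. In normalised variables with $\mu(y)\sim y$, the front is at $\frac23t^{3/2}$, compared with $\frac43t^{3/2}$ for the local cane toads equation [4, 8].

Our arguments use the monotonicity of the total density. This property need not persist when the proliferation rate depends on the phenotype, and the acceleration law under the trade-off of [18] remains open. So do the uniqueness of vanishing-viscosity solutions and the size of the first correction to $X(t)$.

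## Appendix A. Solvability of the regularised problem

Here $\varepsilon$ is fixed, and constants may depend on it. We extend all functions evenly and periodically in $x$ and $y$. The regularised initial datum is smooth and positive. Its total density is at most $1$ and is nonincreasing on $[0,L]$.

Given a continuous function $b(t,x)$ with $0\le b\le\mu(L)+1$, solve
$$
\partial_t\rho=\partial_x\big((b+\varepsilon)\partial_x\rho\big)+\rho(1-\rho).
$$
The maximum principle gives $0\le\rho\le1$. For smooth $b$, the function $w=-\partial_x\rho$ solves $\partial_tw=\partial_x^2((b+\varepsilon)w)+(1-2\rho)w$ and vanishes at $x=0$ and $x=L$. Hence $w\ge0$ on $[0,L]$, and the same holds for continuous $b$ by approximation.

The De Giorgi–Nash estimate [16] bounds $\rho$ in a parabolic Hölder space $C^{\alpha/2,\alpha}$, uniformly in $b$. The Caccioppoli inequality then gives $\iint_{Q_r}w^2\le Cr^{1+2\alpha}$ on every parabolic cylinder $Q_r$, and hence $\iint_{Q_r}|w|\le Cr^{2+\alpha}$. Let $\mathcal K$ be the heat kernel of $\varepsilon\partial_x^2$. Summation over dyadic parabolic shells yields
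$$
\sup_{t,x}\int_0^{\min(\delta,t)}s^{-\alpha/4}\int|\partial_x\mathcal K(s,x-x')|\,|w(t-s,x')|\,dx'\,ds\le C\delta^{\alpha/4}.
$$

With this $\rho$ prescribed, the Duhamel formula for the linear equation (2.2) is therefore a contraction in $L^\infty$ on time intervals of a fixed length. It has a unique bounded solution $n$, which is nonnegative by approximation of $w$. The factor $s^{-\alpha/4}$ and the standard difference estimates for the heat kernel give a Hölder bound on $n$, uniformly in $b$.

The map
$$
b\mapsto\min\Big\{\int_0^L\mu n\,dy,\ \mu(L)+1\Big\}
$$
is thus compact for the uniform norm. It is continuous, because uniform convergence of $b$ implies convergence of $w$ in $L^2$, and $n$ is unique. Schauder's theorem provides a fixed point.

As long as the truncation is inactive, $u=\int n\,dy-\rho$ solves $\partial_tu=\varepsilon\partial_x^2u+(1-\rho)u$ with zero initial datum. Hence $u=0$ and $\int\mu n\,dy\le\mu(L)$. By continuity, the truncation never becomes active, so $n$ solves (2.2).

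Finally, $b$ is Hölder continuous. The parabolic Schauder estimates give, successively, Hölder continuity of $\partial_x\rho$, of the first spatial derivatives of $n$, of $\partial_x^2\rho$, and of $\partial_tn$ and the second spatial derivatives of $n$. Differentiating the equations gives smoothness for $0<y<L$, and the maximum principle gives $n>0$.
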